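\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\dsbs}{\mathsf{DSBS}}
\newcommand{\bgs}{\mathsf{BGS}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Sublinear Communication Does Not Help\\ in Generating Correlated Randomness}
\author{Claude}
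\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties hold unlimited i.i.d.\ samples of a source $\mu$ and want to output $k$ independent samples of a finite target distribution $\nu$. We show that the communication they need is always either \emph{zero} or \emph{linear}. If a single sample of $\nu$ cannot be simulated to arbitrary accuracy without communication, then for some $\gamma>0$, every interactive protocol with $\gamma k$ bits has total variation error at least $1-2^{-\gamma k}$. This strong direct product theorem holds for every finite source and for correlated Gaussians.

We also find the exact threshold at which amplifying the correlation of a source starts to cost communication, a problem raised by Canonne, Guruswami, Meka and Sudan and partially solved by Ghazi and Jayram. For Gaussians the threshold is Borell's bound, which cannot be detected by maximal correlation or hypercontractivity.

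Both results follow from a regularity theorem: after any $c$ bits about the samples have been announced, conditioning on $O(c)$ further bits makes almost every pair of local outputs nearly simulable without communication.
\end{abstract}

\section{Introduction}

How much must two parties communicate in order to turn one kind of correlated randomness into another? The classical results concern perfectly shared bits. A source with no common part yields no such bits without communication~\cite{GK73,Wit75}, and $k$ of them cost $\Theta(k)$ bits of communication~\cite{AC98}. In the other direction, $k$ samples of any dependent pair cost $\Theta(k)$ shared bits~\cite{Wyn75}. This paper treats an arbitrary source together with an arbitrary target.

A \emph{source} is the law $\mu$ of a pair of random variables. In a \emph{protocol}, Alice and Bob receive the two halves of any finite number of i.i.d.\ samples of $\mu$, toss private coins, exchange messages for any number of rounds, and produce outputs. For given finite output alphabets, let $\Sim(\mu)$ be the closure of the set of output laws of protocols with no communication. Describing this set is the \emph{non-interactive simulation} problem~\cite{KA16}. The standard examples of sources are $\dsbs(\rho)$ and $\bgs(\rho)$, which are respectively a pair of uniform signs and a pair of standard Gaussians with correlation $\rho\in[0,1)$.

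If $\nu\in\Sim(\mu)$, the parties can approximate $\nu^{\otimes k}$ as well as they like in silence. If not, Alice can draw all $k$ samples and send Bob his halves with $O(k)$ bits. One might hope for something in between, since a protocol can process many samples jointly and one message can affect every output. Canonne, Guruswami, Meka and Sudan~\cite{CGMS} proved a linear lower bound for perfect agreement from $\dsbs(\rho)$, and asked what happens if the parties only want bits that are more correlated than their samples. Ghazi and Jayram~\cite{GJ18} proved a linear bound when the gain in correlation is large. They asked for tight bounds, and for a characterization of amortized correlated randomness. We characterize, for all sources and targets, when the amortized cost is positive.

\begin{theorem}\label{thm:main}
Let $\mu$ be a finite source or $\bgs(\rho)$, and let $\nu\notin\Sim(\mu)$ be a finite target. There is $\gamma>0$ such that, for all large $k$, the output law of every protocol with at most $\gamma k$ bits of communication is at total variation distance at least $1-2^{-\gamma k}$ from $\nu^{\otimes k}$.
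\end{theorem}

Thus for every fixed error in $(0,1)$, the communication complexity of $\nu^{\otimes k}$ is $0$ or $\Theta(k)$. Every impossibility result for one sample, however it was proved, becomes a linear lower bound for $k$ samples.

The problem in~\cite{GJ18} asks only for two high-entropy strings that are close in Hamming distance. Here too we obtain the exact threshold. Let $\delta^*(\mu)$ be the least value of $\Pr[U\ne V]$ over laws in $\Sim(\mu)$ under which $U$ and $V$ are uniform bits. For $\delta>\delta^*(\mu)$, independent repetition gives uniform $k$-bit strings within distance $\delta k$, with high probability and no communication.

\begin{theorem}\label{thm:hamming}
Let $\mu$ be a finite source or $\bgs(\rho)$, and let $\delta<\delta^*(\mu)$. There is $\gamma>0$ such that the following holds for all large $k$. If a protocol communicates at most $\gamma k$ bits and each party outputs a $k$-bit string of min-entropy at least $(1-\gamma)k$, then the strings are within Hamming distance $\delta k$ with probability at most $2^{-\gamma k}$.
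\end{theorem}

We have $\delta^*(\dsbs(\rho))=(1-\rho)/2$ by~\cite{Wit75} and $\delta^*(\bgs(\rho))=\arccos(\rho)/\pi$ by Borell's theorem~\cite{Bor85}. The bound of~\cite{GJ18} requires the binary entropy of $\delta$ to be below $1-\rho^2$. At $\rho=0.8$ it reaches $\delta\approx0.068$ for both sources, whereas the true thresholds are $0.1$ and about $0.205$. The lower bounds in~\cite{BM11,CGMS,GR16,GJ18} all rest on hypercontractivity. The two sources have the same hypercontractive exponents and the same maximal correlation, so no argument using only these quantities can reach the Gaussian threshold.

Our proof is by compactness. It gives no explicit value of $\gamma$, and it does not determine the amortized cost when that cost is positive.

\paragraph{A Regularity Theorem.}
The main technical result concerns arbitrary advice, which need not be the transcript of a protocol. We write $\dist$ for total variation distance.

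\begin{theorem}\label{thm:reg}
For every finite source $\mu$, finite alphabets $\mathcal U,\mathcal V$ and $\eps>0$, there is $K$ with the following property. Let $(X,Y)\sim\mu^{\otimes n}$, and let $W$ be jointly distributed with $(X,Y)$ and take at most $2^c$ values, where $c\ge1$. For $i\in[\ell]$, let $U_i\in\mathcal U$ be a function of $(X,W)$ and let $V_i\in\mathcal V$ be a function of $(Y,W)$. Then there is a function $W'$ of $(X,Y,W)$ that determines $W$, takes at most $2^{Kc}$ values, and satisfies
\[
\frac1\ell\sum_{i=1}^{\ell}\ \E_{w\sim W'}\ \dist\bigl(\mathrm{law}(U_i,V_i\mid W'=w),\ \Sim(\mu)\bigr)\le\eps .
\]
\end{theorem}

The constant $K$ is independent of $n$, $\ell$ and $c$. To see the difficulty, suppose that the parties first agree on a short secret key and then multiply $k$ fresh source bits by signs derived from the key. Neither the transcript nor the outputs reveal the key, yet a small change in the samples that spoils the key destroys all the correlation. The proof must find hidden variables of this kind in an arbitrary protocol.

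We take a limit of counterexamples in which any $o(k)$ bits are free, and regard each party's entire output as one vector in a Hilbert space. In this limit, conditional expectations behave as they do on a product space, and they define a noise operator. The part of Alice's vector that this operator annihilates is uncorrelated with everything Bob knows. The main step shows that the remaining part is approximated by \emph{robust} functions, which resist noise except with probability $e^{-\Omega(k)}$. Finally, a small amount of suitably biased noise makes the samples exactly independent of the advice, and robust functions are unaffected by it.

Several ingredients have known origins. Lemma~\ref{lem:pin} is a form of the pinning, or correlation rounding, argument of~\cite{Mon08,BRS11}. Gaussian observations are used for related decompositions in~\cite{Eld20,EM22}. The split into stable and sensitive parts is modeled on~\cite{BKS99,Tsi04,Mos10}, the sequential coupling on Marton's~\cite{Mar86}, and the use of ultraproducts on~\cite{ES12}.

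\medskip
The results relate to several other settings.
\begin{description}
\item[Catalysts and Other Resources:] Adding $o(k)$ samples of any other finite source does not help, since Alice could draw them and send Bob his halves. Catalysts do not help either. Suppose that, given $\mu$, one sample of a finite source $\tau$ can be turned into a sample of $\nu\otimes\tau$ silently and to arbitrary accuracy. Reusing it produces $\nu^{\otimes k}$ with $O(1)$ bits, so $\nu\in\Sim(\mu)$ by Theorem~\ref{thm:main}.

\item[Non-Interactive Simulation:] No explicit description of $\Sim(\mu)$ is known in general, but the set can be approximated algorithmically~\cite{GKS16,DMN18}, and polynomially many samples suffice~\cite{Wan26}. By Theorem~\ref{thm:main}, the same algorithms approximate the set of targets of amortized cost zero.

\item[Direct Products:] In parallel repetition~\cite{Raz98}, direct products for functions~\cite{BRWY13}, and interactive channel simulation~\cite{YGA15}, the $i$-th output is tied to the $i$-th input, and the proofs isolate a random coordinate. Here there is no such coordinate: $n$ is unbounded, and every output may depend on all the samples.
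\end{description}

\paragraph{Organization.}
Section~\ref{sec:reduce} derives Theorems~\ref{thm:main} and~\ref{thm:hamming} for finite sources from Theorem~\ref{thm:reg}. Section~\ref{sec:limit} builds the limit space, Section~\ref{sec:structure} describes its noise-stable vectors, and Section~\ref{sec:proof} proves Theorem~\ref{thm:reg}. Section~\ref{sec:conc} lists open questions. Appendix~\ref{app:gauss} handles the Gaussian source.

\subsection{Preliminaries}

Shannon entropy, mutual information and divergence are in nats. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\Fr$ and $\|\cdot\|_\op$ for the Frobenius and operator norms, and $X_T=(X_j)_{j\in T}$. Let $\mmse(F\mid R)=\E\,|F-\E[F\mid R]|^2$. Letters of probability zero are discarded. A finite source is \emph{connected} if its support is a connected bipartite graph. A source that is not connected provides unlimited shared randomness, so its set $\Sim(\mu)$ contains every law.

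We use four standard facts. The first is a form of hypercontractivity~\cite{AG76}; Appendix~\ref{app:entropy} has a short proof.

\begin{fact}\label{f:hyper}
For each connected source $\pi$ there is $\kappa\in[0,1)$ such that, if $(A,B)\sim\pi^{\otimes m}$ for any $m$, then $I(A;O)+I(B;O)\le(1+\kappa)I(A,B;O)$ for every random variable $O$.
\end{fact}

\begin{fact}[from the I-MMSE formula~\cite{GSV05}]\label{f:immse}
Let $O=\sqrt s\,F+Z$, where $Z$ is a standard Gaussian vector independent of $(F,R)$. Then $\frac s2\mmse(F\mid R,O)\le I(F;O\mid R)\le\frac s2\mmse(F\mid R)$.
\end{fact}

\begin{fact}[from Talagrand's convex distance inequality~\cite{Tal95}]\label{f:tal}
Let $\xi$ be a concatenation of independent mean-zero random vectors, each of norm at most $b$. For an absolute constant $C$ and every matrix $\alpha$,
\[
\Pr\Bigl[\,\bigl|\,|\alpha\xi|-(\E|\alpha\xi|^2)^{1/2}\bigr|>u\Bigr]\le C\exp\bigl(-u^2/(Cb^2\|\alpha\|_\op^2)\bigr).
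\]
\end{fact}

\begin{fact}[from data processing]\label{f:tilt}
If $D(p\|p')=o(k)$ and $p'(E)\le e^{-\Omega(k)}$ as $k\to\infty$, then $p(E)=o(1)$.
\end{fact}

\section{Reduction to the Regularity Theorem}\label{sec:reduce}

In this section $\mu$ is finite. At the price of an arbitrarily small change in the output law, we may assume that the private coins are finitely many fair bits. We attach an independent fair bit to each half of each sample. This leaves $\Sim(\mu)$ unchanged and makes protocols deterministic.

\begin{proposition}\label{prop:mix}
Fix $\mu,\mathcal U,\mathcal V$ and $\eps>0$. There is $\gamma\in(0,\eps]$ such that the following holds for large $k$. Consider a protocol with at most $\gamma k$ bits and outputs in $\mathcal U^k\times\mathcal V^k$. Let $E$ be an event of probability at least $2^{-\gamma k}$, which may depend on extra randomness. Then the law of the outputs given $E$ is a mixture $\sum_wp_w\pi_w$ of at most $2^{\eps k}$ laws whose coordinate marginals $\pi_{w,i}$ satisfy
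\[
\E_{w\sim p}\,\E_{i\in[k]}\ \dist(\pi_{w,i},\Sim(\mu))\le\eps .
\]
\end{proposition}

\begin{proof}
Run the protocol $\lceil2^{\gamma k}\rceil$ times independently. Let $W$ consist of the index and the transcript of the first run in which $E$ occurs, with $W=\bot$ if there is none. Let $(U_i,V_i)_{i\le k}$ be the outputs of that run, or constants if $W=\bot$. Then $W$ takes at most $2^{2\gamma k+2}$ values and $\Pr[W\ne\bot]\ge1/2$. Given $W\neq\bot$, the selected outputs have the law of the protocol's outputs given $E$. Apply Theorem~\ref{thm:reg} with $\eps/2$, condition on $W\ne\bot$, and decompose according to $W'$. It suffices to take $\gamma=\eps/(3K)$.
\end{proof}

For such a mixture $\pi=\sum_wp_w\pi_w$ and any law $\nu$, the chain rule gives
\begin{equation}\label{eq:chain}
\E_w\E_i\,D(\pi_{w,i}\|\nu)\le\tfrac1k\,\E_w\,D(\pi_w\|\nu^{\otimes k})\le\tfrac1kD(\pi\|\nu^{\otimes k})+\eps .
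\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eps$ with $\eps+\sqrt\eps<\dist(\nu,\Sim(\mu))$ and take $\gamma$ from Proposition~\ref{prop:mix}. Suppose that the output law $\pi_0$ has $\dist(\pi_0,\nu^{\otimes k})<1-2^{-\gamma k}$. Let $E$ accept an output $z$ with probability $\min\{1,\nu^{\otimes k}(z)/\pi_0(z)\}$. Then $\Pr[E]>2^{-\gamma k}$, and the output law given $E$ is pointwise at most $2^{\gamma k}\nu^{\otimes k}$. The right side of~\eqref{eq:chain} is therefore at most $2\eps$. By Pinsker's inequality, $\pi_{w,i}$ is on average within $\sqrt\eps$ of $\nu$. It is also on average within $\eps$ of $\Sim(\mu)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hamming}]
Let $\eps$ be small and take $\gamma$ from Proposition~\ref{prop:mix}. Let $E$ be the event that the strings are within distance $\delta k$, and suppose $\Pr[E]>2^{-\gamma k}$. Given $E$, each string has min-entropy at least $(1-2\gamma)k$. Applying~\eqref{eq:chain} to each string separately shows that both marginals of $\pi_{w,i}$ are on average within $\sqrt{2\eps}$ of uniform.

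Fix $\zeta>0$ with $\delta<\delta^*(\mu)-2\zeta$. By compactness, a law that is close enough to $\Sim(\mu)$ and has marginals close enough to uniform has disagreement probability at least $\delta^*(\mu)-\zeta$. For small $\eps$, Markov's inequality then shows that the average disagreement probability of $\pi_{w,i}$ is at least $\delta^*(\mu)-2\zeta$. By the definition of $E$, it is at most $\delta$.
\end{proof}

\section{The Limit Space and its Projections}\label{sec:limit}

From now on the source is fixed, and other objects carry a hidden index $N\in\mathbb N$. Limits and asymptotic notation refer to a fixed nonprincipal ultrafilter on $\mathbb N$, so every bounded sequence converges. We identify sequences that agree for almost all $N$. Fix a scale $k=k_N\to\infty$ and finite probability spaces $\Xi=\Xi_N$.

\begin{definition}
A \emph{hint} is a random variable taking values in a set of size $e^{o(k)}$.
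\end{definition}

Any countably many hints $W^1,W^2,\dots$ are determined by a single hint. Indeed, at index $N$ take $(W^1,\dots,W^j)$ for the largest $j\le N$ such that this tuple takes values in a set of size at most $e^{k/j}$. This $j$ tends to infinity.

A \emph{vector} is a sequence $F\colon\Xi_N\to\mathbb R^{d_N}$ that is uniformly square integrable:
\[
\lim_{L\to\infty}\lim_N\E\bigl[|F|^2\,1\{|F|>L\}\bigr]=0 .
\]
We put $\langle F,G\rangle=\lim\E[F\cdot G]$ and identify $F$ and $G$ when $\|F-G\|=0$. For each sequence of dimensions, the vectors form a Hilbert space $\cH$, namely the closure of the uniformly bounded sequences in the ultraproduct of the spaces $L^2(\Xi_N;\mathbb R^{d_N})$. A conditional expectation of a vector is a vector. Matrix-valued vectors carry the Frobenius norm.

For a random variable $R$, let $L(R)\subseteq\cH$ consist of the vectors that can be represented by a function of $(R,W)$ for some hint $W$. This subspace is closed because countably many hints can be merged. Let $P_R$ be the orthogonal projection onto it. In particular, $L(\emptyset)$ consists of the functions of hints.

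\subsection{Pinning, independence and contraction}

\begin{lemma}\label{lem:pin}
For every vector $F$ and random variable $R$, there is a hint $W_0$, which is a function of $F$, such that
\[
\lim\mmse(F\mid R,T)\ge\lim\mmse(F\mid R,W_0)\qquad\text{whenever } I(F;T\mid R)=o(k).
\]
Here $T$ may be defined on any extension of $\Xi$ and need not be discrete.
\end{lemma}

\begin{proof}
Let $W_0$ minimize $\lim\mmse(F\mid R,W_0)$ among hints that are functions of $F$. A minimizer exists because a minimizing sequence can be merged. Given $T$, it suffices to find a hint $W$ of this kind with $\|DF\|=0$, where $D=\E[\,\cdot\mid R,W,T]-\E[\,\cdot\mid R,W]$. For then
\[
\lim\mmse(F\mid R,T)\ge\lim\mmse(F\mid R,W,T)=\lim\mmse(F\mid R,W).
\]

Put $c=I(F;T\mid R)+1$, $s=\lceil\sqrt{ck}\,\rceil$ and $L=(k/c)^{1/8}$. For $a\le s$, independently draw a standard Gaussian vector $g_a$ and a uniform $\theta_a\in[-L,L]$, and let $B_a=1\{g_a\cdot F>\theta_a\}$. For every draw, $\sum_aI(B_a;T\mid R,B_{<a})\le c$. We can therefore fix an index $a$ and the first $a-1$ draws so that $W=B_{<a}$ satisfies $\E_{g_a,\theta_a}I(B_a;T\mid R,W)\le c/s$. This $W$ is a hint since $s=o(k)$.

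By Pinsker's inequality, $\E_{g_a,\theta_a}\E(DB_a)^2\le c/s$. The average of $2LB_a-L$ over $\theta_a$ is $[g_a\cdot F]_L$, the truncation of $g_a\cdot F$ to $[-L,L]$. Jensen's inequality gives
\[
\E_{g_a}\E\bigl(D[g_a\cdot F]_L\bigr)^2\le4L^2c/s=o(1).
\]
Since $L\to\infty$ and $F$ is uniformly square integrable, the truncation error is $o(1)$ in mean square. Hence $\E|DF|^2=\E_{g_a}\E(D(g_a\cdot F))^2=o(1)$.
\end{proof}

We say that a hint $W$ \emph{pins $F$ given $R$} if it determines $W_0$. In that case $P_RF=\E[F\mid R,W]$. The lemma also shows that $P_RF$ does not change when $\Xi$ is replaced by a finite extension, even though the extension has more hints. We pass to such extensions freely.

\begin{lemma}\label{lem:markov}
If $A$ and $B$ are independent given $C$, then $P_{B,C}P_{A,C}=P_C$.
\end{lemma}

\begin{proof}
Let $F$ be a function of $(A,C,W)$ for a hint $W$. For every hint $W'$,
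\[
I(F;B,W'\mid C)\le I(A;B\mid C)+H(W)+H(W')=o(k).
\]
By Lemma~\ref{lem:pin}, $F$ is no closer to $L(B,C)$ than to its subspace $L(C)$. So $P_{B,C}F=P_CF$.
\end{proof}

\begin{lemma}\label{lem:contract}
Suppose that, given $C$, the pair $(A,B)$ consists of independent samples of a fixed connected source, whose number may depend on $C$. With $\kappa<1$ as in Fact~\ref{f:hyper}, every $F\in L(A,C)$ satisfies
\[
\|P_{B,C}F-P_CF\|^2\le\kappa\,\|F-P_CF\|^2 .
\]
\end{lemma}

\begin{proof}
Let $F$ be a function of $(A,C,W)$, where the hint $W$ pins $F$ given $C$ and given $(B,C)$. Put $e_0=\|F-P_CF\|^2$ and $e_1=\|F-P_{B,C}F\|^2$. We must show $e_0-e_1\le\kappa e_0$.

Choose $s$ with $H(W)+1=o(s)$ and $s=o(k)$, and let $O=\sqrt sF+Z$ with fresh Gaussian noise $Z$. Fact~\ref{f:immse} gives $I(F;O\mid C)=O(s)=o(k)$, so $\mmse(F\mid C,O)\ge e_0-o(1)$ by Lemma~\ref{lem:pin}. Conditioning on $W$ changes a mutual information by at most $H(W)=o(s)$. The two bounds in Fact~\ref{f:immse} now yield
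\[
I(F;O\mid C)=\tfrac s2e_0+o(s),\qquad I(F;O\mid B,C)\le\tfrac s2e_1+o(s),\qquad I(F;O\mid A,C)=o(s).
\]
The observation $O$ depends on $(A,B,C)$ only through $F$, so $I(R;O\mid C)=I(F;O\mid C)-I(F;O\mid R,C)$ for $R=A$, $B$ and $(A,B)$. Therefore
\[
I(A;O\mid C)\ge\tfrac s2e_0-o(s),\quad I(B;O\mid C)\ge\tfrac s2(e_0-e_1)-o(s),\quad I(A,B;O\mid C)\le\tfrac s2e_0+o(s).
\]
Fact~\ref{f:hyper}, applied for each value of $C$, gives $2e_0-e_1\le(1+\kappa)e_0$.
\end{proof}

\subsection{The noise operator}

Let $X=(X_1,\dots,X_n)$ be i.i.d.\ variables on $\Xi$ with a fixed law $\mu_1$ on a finite set $\mathcal X$. The length $n=n_N$ is arbitrary.

A \emph{random set} $S\subseteq[n]$ will always be a function of an auxiliary variable $\Lambda$ that is independent of $\Xi$. It has \emph{density} $t$ if it contains each $j$ independently with probability $t$. On the extended space, write $P_S$ for $P_{\Lambda,X_S}$. If $F$ is defined on $\Xi$, then $P_SF=P_{S,X_S}F$ regardless of $\Lambda$. This is Lemma~\ref{lem:markov} with $A$ the point of $\Xi$, $B=\Lambda$ and $C=(S,X_S)$. The same lemma gives
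\begin{equation}\label{eq:commute}
P_SP_{S'}=P_{S\cap S'}
\end{equation}
for any two sets determined by $\Lambda$.

For $F$ on $\Xi$ and $S$ of density $t$, define $Q_tF=\E_S[P_SF]$, where the average is over $S$ with the point of $\Xi$ fixed. The \emph{noise operator} is $Q=Q_{1/2}$.

\begin{lemma}\label{lem:noise}
The operator $Q$ is self-adjoint with spectrum in $[0,1]$. Let $m_F$ be the spectral measure of $F$.
\begin{enumerate}
\item[(a)] If $S$ has density $t_N\to t\in(0,1)$, then $\|P_SF\|^2=v_F(t)$, where $v_F(t)=\int\lambda^{\log_2(1/t)}\,dm_F(\lambda)$.
\item[(b)] $QF=F$ if and only if $F\in L(\emptyset)$.
\item[(c)] For deterministic $T\subseteq[n]$, the space $L(X_T)$ is invariant under $Q$, and on it $Q$ agrees with the noise operator of $X_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle F,Q_tG\rangle=\langle P_SF,P_SG\rangle$, so $Q_t$ is a positive semidefinite contraction. If $S,S'$ are independent with densities $s,t$, then~\eqref{eq:commute} gives
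\[
\langle Q_sF,Q_tG\rangle=\langle P_SF,P_{S'}G\rangle=\langle F,Q_{st}G\rangle .
\]
Thus $Q_sQ_t=Q_{st}$. By uniqueness of positive roots, $Q_{2^{-r}}=Q^r$ for rational $r>0$, which proves (a) for a dense set of constant densities. By~\eqref{eq:commute}, $\|P_SF\|$ is nondecreasing in the density. As $v_F$ is continuous, (a) follows in general.

If $QF=F$ and $S$ has density $1/2$, then $\|P_SF\|=\|P_{S^c}F\|=\|F\|$, so $F=P_SP_{S^c}F=P_\emptyset F$. The converse is clear. For (c), if $F\in L(X_T)$ then $P_SF=P_SP_TF=P_{S\cap T}F$, and this equals $\E[F\mid S\cap T,X_{S\cap T},W]$ for a hint $W$ on $\Xi$.
\end{proof}

The next lemma says that Bob cannot see the kernel of Alice's noise operator.

\begin{lemma}\label{lem:invisible}
Let $(X,Y)\sim\mu^{\otimes n}$ with $\mu$ connected. If $F\in L(X)$ and $QF=0$, then $F\perp L(Y)$.
\end{lemma}

\begin{proof}
Fix $m\ge2$, and let $\Lambda$ assign each coordinate independently and uniformly to one of the blocks $J_1,\dots,J_m$. Let $R_b$ consist of $\Lambda$, the values of $Y$ on the first $b$ blocks, and the values of $X$ on the other blocks. Let $C_b$ be $R_b$ without $Y_{J_b}$, and put $F_b=P_{R_b}F$. Thus $F_0=F$.

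Since $X$ and $Y_{J_b}$ are independent given $R_{b-1}$, Lemma~\ref{lem:markov} gives $P_{R_{b-1},Y_{J_b}}F=F_{b-1}$. Projecting further gives $F_b=P_{R_b}F_{b-1}$. Next let $S=[n]\setminus J_b$. Since $X$ and $Y_S$ are independent given $(\Lambda,X_S)$, we have $P_{\Lambda,X_S,Y_S}F=P_SF$, which is zero by Lemma~\ref{lem:noise}(a). Hence $P_{C_b}F_{b-1}=P_{C_b}F=0$.

Lemma~\ref{lem:contract} with $(A,B,C)=(X_{J_b},Y_{J_b},C_b)$ now gives $\|F_b\|^2\le\kappa\|F_{b-1}\|^2$. So $\|P_YF\|^2\le\|F_m\|^2\le\kappa^m\|F\|^2$ for every $m$.
\end{proof}

\section{Structure of Noise-Stable Vectors}\label{sec:structure}

Let $X^\eta$ be obtained from $X$ by resampling each coordinate independently with probability $\eta$.

\begin{definition}
Let $|\mathcal W|=e^{o(k)}$. A uniformly bounded sequence of functions $f\colon\mathcal X^n\times\mathcal W\to\mathbb R^d$ is \emph{robust} if, for every $\eps>0$ and every sufficiently small constant $\eta>0$,
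\[
\max_{w\in\mathcal W}\ \Pr\bigl[\,|f(X,w)-f(X^\eta,w)|>\eps\,\bigr]\le e^{-\Omega(k)} .
\]
Let $\cR(X)$ be the closure of the set of vectors $f(X,W)$ with $f$ robust and $W$ a hint.
\end{definition}

The probability here is under the product law, with no conditioning on a hint. Robustness is preserved by linear combinations and by nearest-point maps onto uniformly bounded closed convex sets. In particular, $\cR(X)$ is a closed subspace with $L(\emptyset)\subseteq\cR(X)\subseteq L(X)$.

\begin{theorem}\label{thm:structure}
If $F\perp\cR(X)$, then $QF=0$.
\end{theorem}

The proof is an induction on degree. We introduce forms that are linear in one set of coordinates, with coefficients that depend on the others. We show that a form is robust when its coefficients are, that its degree exceeds theirs by one, and that every vector outside $\ker Q$ correlates with a form or a hint.

\subsection{Spread linear forms}

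Let $\phi\colon\mathcal X\to\mathbb R^{|\mathcal X|-1}$ list an orthonormal basis of the mean-zero functions in $L^2(\mu_1)$. Then
\begin{equation}\label{eq:basis}
\phi(x)\cdot\phi(x')=1\{x=x'\}/\mu_1(x)-1 .
\end{equation}
For a constant $a$, let $\cM_a$ be the convex set of matrices $\alpha$ with $\|\alpha\|_\Fr\le a$ and $\|\alpha\|_\op\le a/\sqrt k$.

Let $J=J_N\subseteq[n]$ be deterministic. Consider matrices $\alpha=(\alpha_j)_{j\in J}$ with one block of $|\mathcal X|-1$ columns for each $j\in J$. A random such matrix is \emph{spread} if it is a function of $X_{J^c}$ and a hint, and takes values in $\cM_a$ for some constant $a$. Let $\cS_J\subseteq L(X_{J^c})$ be the closure of the linear space of spread matrices. For spread $\alpha$, put
\[
\Phi_J\alpha=\sum_{j\in J}\alpha_j\phi(X_j).
\]

Write $\alpha=\alpha(X_{J^c},W)$, with all values of this function in $\cM_a$. Apply Fact~\ref{f:tal} for each fixed $X_{J^c}$ and each fixed $w$ in place of $W$, and take a union bound over $w$. This gives
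\[
\Pr\bigl[\,\bigl||\Phi_J\alpha|-\|\alpha\|_\Fr\bigr|>u\,\bigr]\le e^{o(k)-\Omega(u^2k)},
\]
uniformly in $u$. So $|\Phi_J\alpha|-\|\alpha\|_\Fr\to0$ in mean square. Hence $\Phi_J\alpha$ is a vector, it equals its own projection onto the ball of radius $a+1$, and $\Phi_J$ extends to a linear isometry from $\cS_J$ into $\cH$.

\begin{lemma}\label{lem:robust}
If $\alpha\in\cS_J\cap\cR(X_{J^c})$, then $\Phi_J\alpha\in\cR(X)$.
\end{lemma}

\begin{proof}
For any $\delta>0$, the vector $\alpha$ is within $\delta$ of a spread matrix with values in some $\cM_a$, and within $\delta$ of a robust function. Projecting the latter onto $\cM_a$ gives a robust function with values in $\cM_a$ within $3\delta$ of $\alpha$. Since $\Phi_J$ is an isometry, we may assume that $\alpha$ itself is of this form.

Fix $w$ and $\eps$, and let $\alpha$ and $\alpha'$ denote the values of this function at $X_{J^c}$ and at $X^\eta_{J^c}$. The difference between the values of the form at $X$ and at $X^\eta$ is
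\[
\sum_{j\in J}\alpha_j\bigl(\phi(X_j)-\phi(X_j^\eta)\bigr)+\sum_{j\in J}(\alpha_j-\alpha'_j)\,\phi(X_j^\eta).
\]
Condition on the coordinates outside $J$. The two sums have root mean square at most $a\sqrt{2\eta}$ and $\|\alpha-\alpha'\|_\Fr$. For small $\eta$, both quantities are at most $\eps/4$ except with probability $e^{-\Omega(k)}$. By Fact~\ref{f:tal}, each sum then has norm at most $\eps/2$ except with probability $e^{-\Omega(k)}$. So the projection of the form onto the ball of radius $a+1$ is robust.
\end{proof}

\begin{lemma}\label{lem:degree}
The space $\cS_J$ is invariant under $Q$, and $Q\,\Phi_J\alpha=\frac12\Phi_J\,Q\alpha$ for all $\alpha\in\cS_J$.
\end{lemma}

\begin{proof}
By continuity, assume that $\alpha$ is a function of $(X_{J^c},W)$ with values in $\cM_a$. Let $S$ have density $1/2$. After enlarging the hint $W$ on $\Xi$, we have
\[
\bar\alpha:=\E[\alpha\mid S\setminus J,\,X_{S\setminus J},\,W]=P_{S\setminus J}\alpha=P_S\alpha .
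\]
By convexity, $\bar\alpha$ and $Q\alpha=\E_S\bar\alpha$ take values in $\cM_a$, so $Q\alpha$ is spread. Put
\[
\beta_j=\alpha_j-1\{j\in S\}\,\bar\alpha_j,\qquad G=\sum_{j\in J}\beta_j\phi(X_j).
\]
The matrix $\beta$ is a function of $(S,X_{J^c},W)$ with values in $\cM_{2a}$, so $G$ is a vector by the union bound above. We claim that $P_SG=0$. Granting this, $P_S\Phi_J\alpha=\sum_{j\in J\cap S}\bar\alpha_j\phi(X_j)$. Averaging over $S$ proves the lemma, since $S\cap J$ and $S\setminus J$ are independent.

To prove the claim, let $W'\in\mathcal W'$ be any hint on the extended space that determines $W$, and let $R=(S,X_S,W')$. We show that $\E[G\mid R]\to0$ in mean square. Let $X'$ be a conditionally independent copy of $X$ given $R$, and compute $\beta',G'$ from $X'$ in place of $X$. Then $\E|\E[G\mid R]|^2=\E[G\cdot G']$.

Compare the law of $(S,X,X',W')$ with a reference law in which $X'$ is $X$ with the coordinates outside $S$ resampled from $\mu_1$, and $W'$ is independent and uniform. If $p$ denotes conditional probabilities of $W'$, the density of the true law is
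\[
|\mathcal W'|\,\frac{p(w\mid S,x)\,p(w\mid S,x')}{p(w\mid S,x_S)}\le\frac{|\mathcal W'|}{p(w\mid S,x_S)} .
\]
So the divergence between the two laws is at most $2\log|\mathcal W'|=o(k)$.

Under the reference law, condition on $S$, $W'$, $X_{J^c}$ and $X'_{J^c}$. The pairs $(\phi(X_j),\phi(X'_j))$, $j\in J$, are then independent with mean zero, and
\[
\E|G\pm G'|^2=\|\beta\|_\Fr^2+\|\beta'\|_\Fr^2\pm2\sum_{j\in J\cap S}\langle\beta_j,\beta_j'\rangle_\Fr .
\]
Apply Fact~\ref{f:tal} to $G+G'$ and $G-G'$. By polarization, $G\cdot G'$ is within any fixed positive constant of $\sum_{j\in J\cap S}\langle\beta_j,\beta'_j\rangle_\Fr$, except with probability $e^{-\Omega(k)}$. By Fact~\ref{f:tilt}, the same holds under the true law with probability $1-o(1)$. Under that law $G$ and $G'$ are uniformly square integrable, so
\[
\E[G\cdot G']=\E\sum_{j\in J\cap S}\bigl\|\E[\beta_j\mid R]\bigr\|_\Fr^2+o(1)\le\E\bigl\|\E[\alpha\mid R]-\bar\alpha\bigr\|_\Fr^2+o(1).
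\]
Finally, $\E[\alpha\mid R]$ lies in $L(S,X_S)$ and is at least as close to $\alpha$ as $\bar\alpha=P_S\alpha$ is. The two are therefore equal as vectors, and the right side is $o(1)$.
\end{proof}

\subsection{Finding a correlated form}

\begin{lemma}\label{lem:inverse}
If $F$ is orthogonal to $L(\emptyset)$ and to $\Phi_J\cS_J$ for every $J$, then $QF=0$.
\end{lemma}

The hypothesis will force the change in the prediction of $F$, when a small random set of coordinates is revealed, to lie mostly in a subspace of dimension $o(k)$. Someone who knows $X$ can then compute this change from a hint, without knowing which coordinates were revealed. Lemma~\ref{lem:contract} allows this only if the change is negligible.

\begin{proof}
Write $v=v_F$. Let $W$ be a hint on $\Xi$ that pins $F$ given $(S,X_S)$ for random sets $S$ of every rational density. For $T\subseteq[n]$ put
\[
g(T)=\E[F\mid X_T,W],
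\]
and let $v_N(t)=\E|g(S)|^2$ for $S$ of density $t$. These nondecreasing polynomials converge to $v$ at the rational points of $(0,1)$. Since $v$ is continuous, $v_N(t_N)\to v(t)$ whenever $t_N\to t\in(0,1)$. Hence $g(S)=P_SF$ for all such densities.

Let $\Delta(T)$ be the matrix with columns $\Delta_j(T)=g(T\cup\{j\})-g(T)$, $j\in[n]$. Since $g(T)$ is a conditional expectation of $g(T\cup\{j\})$, differentiation gives $(1-t)v_N'(t)=\E\|\Delta(S)\|_\Fr^2$. By the mean value theorem, there is $u_N\in[\frac13,\frac23]$ with $v'_N(u_N)\le3\E|F|^2$. Thus
\begin{equation}\label{eq:energy}
\E\|\Delta(T)\|_\Fr^2=O(1)\qquad\text{for $T$ of density }u_N .
\end{equation}
Let $u=\lim u_N$. We will show that $v'(u)=0$.

We use the norm $\|M\|_\spr=\max_{\alpha\in\cM_1}\langle\alpha,M\rangle_\Fr$. It satisfies
\begin{equation}\label{eq:sp}
\|MD\|_\spr\le\|M\|_\spr\|D\|_\op,\qquad\|M\|_\spr\le\sqrt{\mathrm{rank}(M)/k}\;\|M\|_\Fr .
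\end{equation}

\medskip\noindent\emph{Step 1: $\E\|\Delta(T)\|_\spr=o(1)$ for $T$ of density $u_N$.}
First let $T$ be deterministic. For $j\notin T$, let $p_j$ be the law of $X_j$ given $(X_T,W)$, and put
\[
b_j=\E[\phi(X_j)\mid X_T,W],\qquad\Gamma_j=\E\bigl[(F-g(T))\,\phi(X_j)^{\top}\mid X_T,W\bigr].
\]
The coordinates of $X$ are independent, so $\sum_{j\notin T}\E\, D(p_j\|\mu_1)\le H(W)$. Call $j$ \emph{bad} if $p_j(x)<\mu_1(x)/2$ for some $x$. By Pinsker's inequality, both $\E|b|^2$ and the expected number of bad $j$ are $O(H(W))=o(k)$, uniformly in $T$.

Choose $\alpha\in\cM_1$ attaining $\|\Gamma\|_\spr$. It is a function of $(X_T,W)$, so it is spread for the set $T^c$. We have
\[
\E\|\Gamma\|_\spr=\E[F\cdot\Phi_{T^c}\alpha]-\E[g(T)\cdot\alpha b].
\]
The first term is $o(1)$ by hypothesis. The second is $o(1)$ by Cauchy--Schwarz, since $|\alpha b|\le|b|/\sqrt k$. This applies in particular to the sets $T_N$ that maximize $\E\|\Gamma\|_\spr$, so the estimate is uniform in $T$.

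By~\eqref{eq:basis}, $\Delta_j(T)=\Gamma_j\phi(X_j)\,\mu_1(X_j)/p_j(X_j)$ for $j\notin T$, and the other columns of $\Delta(T)$ vanish. So $\Delta(T)$ with its bad columns set to zero has the form $\Gamma D$ with $\|D\|_\op=O(1)$. The bad columns form a matrix whose rank is at most their number. Step 1 follows by averaging over $T$ and using~\eqref{eq:sp}, \eqref{eq:energy} and Cauchy--Schwarz.

\medskip\noindent\emph{Step 2: predicting $g(T)$ without knowing $T$.}
Fix a constant $h\in(0,\frac14)$. Independently place each $j$ in $S$ with probability $u_N-h$, in $J$ with probability $2h$, and otherwise in neither. Draw uniform signs $\sigma=(\sigma_j)_{j\in J}$. Then
\[
T=S\cup\{j\in J:\sigma_j=1\}
\]
has density $u_N$. Put $C=(S,J,X_S)$ and $B=X_J$. We claim that
\begin{equation}\label{eq:predict}
\|g(T)-P_{B,C}\,g(T)\|^2\le2\bigl(v(u)-2v(u-h/4)+v(u-h/2)\bigr).
\end{equation}

Expand in the signs as $g(T)=g_0+M\sigma+g_{\ge2}$, where $g_{\ge2}$ contains the Fourier levels two and higher. All the Fourier coefficients are functions of $(B,C,W)$. Let $w_l$ be the expected Fourier weight at level $l$. If $\sigma'$ is a $\theta$-correlated copy of $\sigma$ and defines the set $T'$, then the density of $T\cap T'$ tends to $u-h(1-\theta)/2$. By~\eqref{eq:commute},
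\[
\lim\sum_lw_l\theta^l=\langle P_TF,P_{T'}F\rangle=v\bigl(u-h(1-\theta)/2\bigr).
\]
Combine the values at $\theta=1,\frac12,0$ with coefficients $1,-2,1$. Levels $0$ and $1$ cancel, and every higher level has coefficient at least $\frac12$. So $\lim\E|g_{\ge2}|^2$ is at most the right side of~\eqref{eq:predict}.

For $j\in J$, the $j$-th column of $M$ is $\E_\sigma[\sigma_jg(T)]=\E_\sigma\Delta_j(T)$. By Step 1 and convexity, $e:=\E\|M\|_\spr=o(1)$. Let $r=\lceil ek\rceil+1=o(k)$. Let $\Pi$ project onto the top $r$ left singular vectors of $M$, and put $M'=(1-\Pi)M$. Since $\|M'\|_\op\le\|M\|_\Fr/\sqrt r$, the matrix $\sqrt{r/k}\,M'/\|M\|_\Fr$ lies in $\cM_1$ when $M\neq 0$. Testing $M$ against it gives
\[
\|M'\|_\Fr^2\le\sqrt{k/r}\;\|M\|_\spr\,\|M\|_\Fr .
\]
The right side tends to zero in probability, because $e\sqrt{k/r}\le\sqrt e$. Moreover, $\|M'\|_\Fr^2\le\|M\|_\Fr^2\le\E_\sigma|g(T)|^2$, and the last quantity is uniformly integrable. Hence $\E|M'\sigma|^2=\E\|M'\|_\Fr^2=o(1)$.

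The vector $\Pi g(T)$ lies in a subspace of dimension at most $r$ that is determined by $(B,C,W)$. For fixed $\delta>0$, the ball of radius $1/\delta$ in this subspace has a $\delta$-net of size $e^{O(r)}=e^{o(k)}$. So the index of the net point nearest to $\Pi g(T)$ is a hint. Letting $\delta\to0$ shows that $\Pi g(T)\in L(B,C)$. Also $(1-\Pi)g_0\in L(B,C)$. Subtracting these two vectors from $g(T)$ leaves $M'\sigma+(1-\Pi)g_{\ge2}$, which proves~\eqref{eq:predict}.

\medskip\noindent\emph{Step 3: contraction.}
For $j\in J$, let $A_j=X_j$ if $\sigma_j=1$ and $A_j=\bot$ otherwise. Given $C$, the pair $(A,B)$ consists of independent samples of an erasure source. This source is connected and does not depend on $h$. We have $g(T)=P_TF=P_{A,C}F$, and so $P_C\,g(T)=P_CF=P_SF$. Lemma~\ref{lem:contract} and Pythagoras' theorem give
\[
\|g(T)-P_{B,C}\,g(T)\|^2\ge(1-\kappa)\,\|P_TF-P_SF\|^2=(1-\kappa)\bigl(v(u)-v(u-h)\bigr).
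\]
The function $v(t)=\int_{(0,1]}t^{\log_2(1/\lambda)}\,dm_F(\lambda)$ is smooth on $(0,1)$, so the right side of~\eqref{eq:predict} is $O(h^2)$ as $h\to0$. Therefore $v'(u)=0$. The integral formula then forces $m_F((0,1))=0$. Since $F\perp L(\emptyset)$, Lemma~\ref{lem:noise}(b) gives $m_F(\{1\})=0$. So $QF=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $E_m$ be the spectral projection of $Q$ for the interval $(2^{-m},1]$. We show by induction on $m$ that the range of $E_m$ lies in $\cR(X)$, simultaneously for all choices of $X$ and of the target dimensions. This suffices, since these ranges span a dense subspace of $(\ker Q)^\perp$. The case $m=0$ holds because $E_0=0$.

By Lemma~\ref{lem:inverse}, $E_{m+1}$ vanishes on every vector orthogonal to $L(\emptyset)$ and to all the spaces $\Phi_J\cS_J$. So its range is the closed span of the images of these spaces. It fixes $L(\emptyset)$, which lies in $\cR(X)$.

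Now let $\alpha\in\cS_J$. By Lemma~\ref{lem:degree}, the isometry $\Phi_J$ intertwines the self-adjoint operator $Q/2$ on $\cS_J$ with $Q$. It therefore intertwines their spectral projections:
\[
E_{m+1}\Phi_J\alpha=\Phi_JE_m\alpha,\qquad E_m\alpha\in\cS_J .
\]
By Lemma~\ref{lem:noise}(c) and the induction hypothesis for $X_{J^c}$, we have $E_m\alpha\in\cR(X_{J^c})$. Lemma~\ref{lem:robust} gives $\Phi_JE_m\alpha\in\cR(X)$.
\end{proof}

\section{Proof of the Regularity Theorem}\label{sec:proof}

It remains to remove the dependence between the samples and the hint. Let $\mu_\eta$ be the joint law of a sample of $\mu$ and a copy of it that is resampled with probability $\eta$.

\begin{lemma}\label{lem:couple}
Let $Z\sim\mu^{\otimes n}$, let $W$ be a finite random variable, and let $\eta\in(0,1)$. On an extension of the space there is $\tilde Z\sim\mu^{\otimes n}$, independent of $W$, such that
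\[
D\bigl(\mathrm{law}(W,Z,\tilde Z)\,\big\|\,\mathrm{law}(W)\otimes\mu_\eta^{\otimes n}\bigr)\le C\,H(W),
\]
where $C$ depends only on $\mu$ and $\eta$.
\end{lemma}

\begin{proof}
For each law $p$ on the support of $\mu$, we construct a coupling $\chi_p$ of $p$ and $\mu$ with $D(\chi_p\|\mu_\eta)\le C\,D(p\|\mu)$. Note that $\mu_\eta\ge\eta\,\mu\otimes\mu$. If $p\ge(1-\eta)\mu$ pointwise, take $\chi_p=\mu_\eta+(p-\mu)\otimes\mu$. Bounding the divergence by the chi-squared divergence gives
\[
D(\chi_p\|\mu_\eta)\le\frac1\eta\sum_z\frac{(p(z)-\mu(z))^2}{\mu(z)},
\]
which is $O(D(p\|\mu))$ by Pinsker's inequality. Otherwise $D(p\|\mu)$ is bounded below by a positive constant, and we take $\chi_p=p\otimes\mu$, whose divergence from $\mu_\eta$ is bounded.

Let $p_j$ be the law of $Z_j$ given $(W,Z_{<j})$. Draw $\tilde Z_j$ from $\chi_{p_j}(\,\cdot\mid Z_j)$ using fresh randomness. Given $(W,Z_{<j},\tilde Z_{<j})$, the pair $(Z_j,\tilde Z_j)$ has law $\chi_{p_j}$, so $\tilde Z_j$ has law $\mu$. Thus $\tilde Z\sim\mu^{\otimes n}$ independently of $W$. By the chain rule, the divergence in the statement is at most $C\sum_j\E\, D(p_j\|\mu)=C\,I(W;Z)$.
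\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We may assume that $\mu$ is connected, since otherwise $\Sim(\mu)$ contains every law. Suppose that the theorem fails for $\mu,\mathcal U,\mathcal V,\eps$. For each $N$ take a counterexample to $K=N$, with parameter $c_N$. Put $k=Nc_N$, and let $\Xi$ be the probability space of $(X,Y,W)$. Then $W$ is a hint. Every hint takes at most $2^{Nc_N}$ values for almost all $N$. It therefore suffices to find a hint $W'$ that determines $W$ and for which the average distance in the theorem has limit less than $\eps$.

Encode the outputs by standard basis vectors:
\[
F=\ell^{-1/2}(e_{U_i})_{i\le\ell}\in L(X),\qquad G=\ell^{-1/2}(e_{V_i})_{i\le\ell}\in L(Y).
\]
Let $F^\circ$ and $G^\circ$ be their orthogonal projections onto $\cR(X)$ and $\cR(Y)$. By Theorem~\ref{thm:structure} and Lemma~\ref{lem:invisible}, applied to each party,
\begin{equation}\label{eq:orth}
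F-F^\circ\perp L(Y),\qquad G-G^\circ\perp L(X).
\end{equation}

Let $\mathcal D$ be the convex set of points $\ell^{-1/2}(q_i)_{i\le\ell}$ in which each $q_i$ is a probability vector on $\mathcal U$. The nearest-point map onto $\mathcal D$ is $1$-Lipschitz, fixes $F$, and maps $\cR(X)$ into itself. So it fixes $F^\circ$, the unique point of $\cR(X)$ nearest to $F$. Hence for any $\delta>0$ there are a robust function $f$ with values in $\mathcal D$ and a hint $W'$ such that $\|f(X,W')-F^\circ\|\le\delta$. Choose $g$ for $G^\circ$ in the same way. By merging, we may use one hint $W'$ for both and assume that it determines $W$.

Apply Lemma~\ref{lem:couple} to $Z=(X,Y)$ and $W'$ with a sufficiently small constant $\eta$, and write $\tilde Z=(\tilde X,\tilde Y)$. The divergence in that lemma is $o(k)$. By robustness and Fact~\ref{f:tilt}, $|f(X,W')-f(\tilde X,W')|\le\delta$ with probability $1-o(1)$, and likewise for $g$. So $\tilde F=f(\tilde X,W')$ and $\tilde G=g(\tilde Y,W')$ satisfy
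\begin{equation}\label{eq:close}
\|\tilde F-F^\circ\|\le2\delta,\qquad\|\tilde G-G^\circ\|\le2\delta .
\end{equation}

Consider the $\mathcal U\times\mathcal V$ matrices
\[
\pi_{w,i}=\ell\,\E[F_iG_i^\top\mid W'=w],\qquad\tilde\pi_{w,i}=\ell\,\E[\tilde F_i\tilde G_i^\top\mid W'=w].
\]
The first is the law of $(U_i,V_i)$ given $W'=w$. The second lies in $\Sim(\mu)$. Indeed, $(\tilde X,\tilde Y)\sim\mu^{\otimes n}$ is independent of $W'$, so $\tilde\pi_{w,i}$ is the output law when Alice samples from $\sqrt\ell f_i(\tilde X,w)$ and Bob samples from $\sqrt\ell g_i(\tilde Y,w)$.

Let $\theta_i$ be the entrywise sign of $\pi_{W',i}-\tilde\pi_{W',i}$, and let $\theta$ be the block diagonal matrix with these blocks. It is a function of $W'$ with operator norm at most $q=|\mathcal U||\mathcal V|$. Thus $\theta G\in L(Y)$ and $\theta^\top F^\circ\in L(X)$, and~\eqref{eq:orth} gives
\[
\langle F,\theta G\rangle=\langle F^\circ,\theta G\rangle=\langle F^\circ,\theta G^\circ\rangle .
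\]
The vectors $F^\circ,G^\circ,\tilde F,\tilde G$ have norm at most one. By~\eqref{eq:close},
\[
2\lim\frac1\ell\sum_i\E_w\,\dist(\pi_{w,i},\tilde\pi_{w,i})=\langle F,\theta G\rangle-\langle\tilde F,\theta\tilde G\rangle=\langle F^\circ,\theta G^\circ\rangle-\langle\tilde F,\theta\tilde G\rangle\le4q\delta .
\]
Taking $\delta<\eps/(2q)$ completes the proof.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conc}

The targets that can be generated with sublinear communication are exactly those that need none. The main remaining question is the value of the amortized cost when it is positive. We do not know it even for converting $\dsbs(\rho)$ into $\dsbs(\rho')$ with $\rho<\rho'<1$, so this part of the question in~\cite{GJ18} stays open.

Can $K$ in Theorem~\ref{thm:reg} be taken polynomial in $1/\eps$? That would bound the amortized cost from below by a polynomial in the distance from $\nu$ to $\Sim(\mu)$.

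Finally, does the dichotomy hold for every source shared by three or more parties? For a source such as three uniform bits of even parity, noise-sensitive functions can be perfectly correlated, and Lemma~\ref{lem:invisible} has no direct analogue.

\appendix

\section{The Entropy Inequality for Connected Sources}\label{app:entropy}

To prove Fact~\ref{f:hyper}, it suffices to find $\kappa<1$ such that every law $p$ of $(A,B)$ satisfies
\begin{equation}\label{eq:ent}
D(p_A\|\pi_A^{\otimes m})+D(p_B\|\pi_B^{\otimes m})\le(1+\kappa)\,D(p\|\pi^{\otimes m}).
\end{equation}
The fact follows by applying this to the conditional laws given $O$.

Let $m=1$, and let $p\ne\pi$ be supported within the support of $\pi$. By data processing, the ratio of the left side to $D(p\|\pi)$ is at most $2$. Equality would make $p/\pi$ a function of $A$ alone and also of $B$ alone, hence constant by connectivity. So the ratio is less than $2$. As $p=(1+f)\pi$ tends to $\pi$, the ratio is
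\[
\frac{\E(\E[f\mid A])^2+\E(\E[f\mid B])^2}{\E f^2}+o(1).
\]
For the same reason, the maximum of this quotient over nonzero $f$ of mean zero is less than $2$. Compactness gives~\eqref{eq:ent} for $m=1$.

For general $m$, expand the three divergences by the chain rule. By convexity, the $j$-th terms on the left can only increase if we condition on both $A_{<j}$ and $B_{<j}$. Then apply the case $m=1$ to each $j$. \qed

\section{The Gaussian Source}\label{app:gauss}

We deduce Theorems~\ref{thm:main} and~\ref{thm:hamming} for $\bgs(\rho)$ from the finite case. Let $\rho<\rho'<1$. Round both halves of $\bgs(\rho')$ to finitely many values, so finely that the correlation coefficient still exceeds $\rho$, and call the resulting source $\mu$. For all finite output alphabets,
\[
\Sim(\bgs(\rho))\subseteq\Sim(\mu)\subseteq\Sim(\bgs(\rho')).
\]
The second inclusion is immediate. The first is the central limit argument of~\cite{Wit75}. Normalized sums of samples of $\mu$, mixed with private Gaussian noise, converge in law to $\bgs(\rho)$, and measurable decision regions can be approximated by finite unions of boxes.

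In a protocol with a fixed communication tree, a party's samples and coins matter only through the finite table of that party's moves and outputs. Apply the first inclusion to the pair of tables. It follows that the output law of any protocol over $\bgs(\rho)$ is a limit of output laws of protocols over $\mu$ with the same communication.

By the Hermite expansion, replacing $\rho$ by $\rho'$ changes the probability of a product event by at most $\sup_{l\ge0}|\rho'^{\,l}-\rho^l|$, in any dimension. This tends to zero as $\rho'\downarrow\rho$. So if $\nu\notin\Sim(\bgs(\rho))$, then $\nu\notin\Sim(\mu)$ for $\rho'$ close enough to $\rho$, and Theorem~\ref{thm:main} for $\mu$ implies it for $\bgs(\rho)$.

Likewise, if $\delta<\arccos(\rho)/\pi$, then $\delta<\arccos(\rho')/\pi\le\delta^*(\mu)$ for $\rho'$ close enough to $\rho$. A sufficiently close approximation loses at most one bit of min-entropy. So Theorem~\ref{thm:hamming} for $\mu$ implies it for $\bgs(\rho)$, with $\gamma$ halved. \qed

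\end{document}
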